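\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assmN1}{Assumption (N1)}
\newtheorem*{assmN2}{Assumption (N2)}

\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\mP}{\mathfrak P}
\newcommand{\md}{\mathfrak d}
\newcommand{\rd}{\mathrm d}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\wf}{\widetilde f}
\newcommand{\sgn}{\operatorname{sgn}}

\title{An elementary proof of the oracle inequality\\
for structural adaptive deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

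\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of a density $f$ on $\bR^d$ from observations
$Y=X+\varepsilon$ whose noise is known and ordinary smooth. Rebelles
constructed a kernel estimator that selects both a multi-bandwidth and an
independence structure, and proved an oracle inequality for it under every
$\bL_p$-loss, $1<p\le\infty$. His proof relies on Talagrand's and Rosenthal's
inequalities, on chaining, and on the Marcinkiewicz multiplier theorem. We
prove the same inequality, for the same estimator, with none of these tools.
The stochastic error is controlled by one Taylor expansion when $p<\infty$,
and by integrating a scalar exponential moment over $\bR^d$ when $p=\infty$.
The argument also allows smaller penalties and more bandwidths, and for
$p\ge2$ it needs no derivative of the characteristic function of the noise.
Adaptive rates over anisotropic Nikolskii classes follow.
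\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ random vectors in $\bR^d$ with unknown density
$f$. We only observe
\[
Y_k=X_k+\varepsilon_k,\qquad k=1,\dots,n,
\]
where the $\varepsilon_k$ are i.i.d.\ with known density $q$ and independent
of the $X_k$. Fix $p\in(1,\infty]$, and put $\br=p$ if $p<\infty$ and $\br=1$
if $p=\infty$. The risk of an estimator $\wf$ is
\[
\cR_p[\wf,f]=\big(\bE\|\wf-f\|_p^{\br}\big)^{1/\br}.
\]
We write $\widehat g(t)=\int e^{i\langle t,x\rangle}g(x)\,\rd x$, we denote
convolution by $\star$, and $p'$ is the exponent conjugate to $p$.

Optimal rates in this model go back to Fan \cite{fan}, among others. Adaptive
estimators were obtained by Lounici and Nickl \cite{LN} for the sup-norm on
the line, and by Comte and Lacour \cite{CL} for the $\bL_2$-norm on $\bR^d$.
Rebelles \cite{R} treated all $p\in(1,\infty]$. He combined the selection rule
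of Goldenshluger and Lepski \cite{GL1} with Lepski's method \cite{L1} of
adapting to a product structure of $f$. His main result is an oracle
inequality, \cite[Theorem~3]{R}, which has a sharper form,
\cite[Theorem~4]{R}, when no structure is sought. Later, Lepski and Willer
\cite{LW2} reached more general smoothness classes for $p<\infty$. They use a
different, pointwise rule, whose oracle bound carries logarithmic factors and
does not involve independence structure. We know of no proof of Rebelles'
inequality other than the original one.

\paragraph{The simplification.}
Most of the work in \cite{R} goes into bounding the stochastic error of a
kernel estimator. Three substantial tools are imported for this purpose, and
we replace each of them by a direct computation.
\begin{enumerate}
\item For $p<\infty$, the source uses the bounds of \cite{GL2}, which rest on
Bousquet's form \cite{B} of Talagrand's inequality and on Rosenthal's
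inequality. We add the observations one at a time and expand
$(a^p+\|\cdot\|_p^p)^{1/p}$. This controls the size and the fluctuations of
the norm together (Lemma~\ref{lem}).
\item For $p=\infty$, the source uses the chaining bounds of \cite{L2} on the
cubes of a covering of $\bR^d$, and a separate argument for cubes of small
probability. We integrate $\cosh(\theta\xi(x))-1$ over $\bR^d$, where $\xi$ is
the stochastic error. The expectation of this integrand is controlled by the
variance of $\xi(x)$, which is integrable for every $f$.
\item The Marcinkiewicz multiplier theorem is replaced by integration by
parts, with a primitive chosen to vanish at the origin.
\end{enumerate}
Apart from the inequalities of H\"older, Minkowski and Young, we quote only
Plancherel's identity and the Hausdorff--Young inequality
$\|\widehat g\|_p\le(2\pi)^{s/p}\|g\|_{p'}$, valid on $\bR^s$ for
$2\le p<\infty$.

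\paragraph{Earlier ideas.}
The estimator is that of \cite{R}. The deterministic comparison in steps 1
and 2 of Section~\ref{sec:oracleproof} is a condensed form of the argument of
\cite{GL1,L1,R}. Expanding a smooth function of the norm along a martingale is
the method of Pinelis \cite{P}; see \cite{RS,CM} for related reductions to
real martingales. Lemma~\ref{lem} is of the same type as
\cite[Theorem~1]{GL2}, and our contribution there is the direct proof. It is
remarked in \cite{GL2} that the bounds of \cite{P} are too coarse for
$p\ge2$; what we retain in addition is the weak variance. The Fourier bound on
that variance extends a computation made in \cite{CL} for $p=2$. Passing from
the integral of an exponential to a supremum by a crude derivative bound is an
old device of Salem and Zygmund \cite{SZ}.

\paragraph{Organization of the paper.}
Section~\ref{sec:ass} lists the assumptions. Section~\ref{sec:proc} defines
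the estimator and states two propositions. The theorems are stated in
Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. The Appendix
proves the propositions and the lemma. Numbered results of \cite{R} refer to
its arXiv version.

\section{Assumptions on the densities $f$ and $q$}\label{sec:ass}

\subsection{Structure of the target density}

For a nonempty $I\subseteq\{1,\dots,d\}$, let $x_I=(x_j)_{j\in I}$, and let
$f_I$ and $q_I$ be the corresponding marginal densities. Fix a nonempty set
$\mP$ of partitions of $\{1,\dots,d\}$ and put
\begin{gather*}
\cP\diamond\cP'=\{I\cap I'\ne\emptyset:\ I\in\cP,\ I'\in\cP'\},\qquad
\cI^\diamond=\bigcup_{\cP,\cP'\in\mP}\cP\diamond\cP',\qquad
\md=\max_{\cP\in\mP}|\cP|,\\
\mP(f)=\Big\{\cP\in\mP:\ f(x)=\prod_{I\in\cP}f_I(x_I)\Big\},\qquad
\mathbf f_p=1\vee\max_{I\in\cI^\diamond}\|f_I\|_p .
\end{gather*}
Since $\cP\diamond\cP=\cP$, all blocks of the partitions in $\mP$ belong to
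$\cI^\diamond$.

\subsection{Noise assumptions}

Fix $\mathbf A>0$ and $\lambda_1,\dots,\lambda_d>0$. Put
$w_I(t)=\prod_{j\in I}(1+t_j^2)^{\lambda_j/2}$. For $J\subseteq I$ write
$t^J=\prod_{j\in J}t_j$ and $D_J=\prod_{j\in J}\partial_j$. The following
conditions are required for all $I\in\cI^\diamond$.

\begin{assmN1}
If $p\ge2$, then $Q_I:=1\vee\|q_I\|_\infty<\infty$.
\end{assmN1}

\begin{assmN2}
(i) $\widehat{q_I}$ has no zero and $|1/\widehat{q_I}|\le\mathbf Aw_I$.

(ii) If $p<2$, then also $1/\widehat{q_I}\in C^{|I|}(\bR^{|I|})$ and
$|t^JD_J(1/\widehat{q_I})(t)|\le\mathbf Aw_I(t)$ for all $J\subseteq I$.
\end{assmN2}

These follow from the assumptions with the same names in \cite{R}. For $p=2$
the source assumes $\widehat{q_I}\in\bL_1$, which makes $q_I$ bounded. It
imposes derivative bounds that include (ii) for every finite $p\ne2$, and
bounds on first derivatives for $p=\infty$.

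\subsection{Smoothness of the target density}

Smoothness is needed only in Theorem~\ref{th:rates}. Let $\lfloor a\rfloor$ be
the largest integer strictly smaller than $a$. For
$\beta,\cL\in(0,\infty)^d$, $r\in[1,\infty]^d$ and $\cP\in\mP$, the Nikolskii
class $N_{r,d}(\beta,\cL,\cP)$ consists of the densities $f$ with
$\cP\in\mP(f)$ such that, for all $J\in\cI^\diamond$, $j\in J$ and $z\in\bR$,
\[
\max_{0\le k\le\lfloor\beta_j\rfloor}\|\partial_j^kf_J\|_{r_j}\le\cL_j,\qquad
\big\|\partial_j^{\lfloor\beta_j\rfloor}f_J(\cdot+ze_j)
-\partial_j^{\lfloor\beta_j\rfloor}f_J\big\|_{r_j}
\le\cL_j|z|^{\beta_j-\lfloor\beta_j\rfloor}.
\]
Here $e_j$ is the $j$th coordinate vector.

\section{Estimation procedure}\label{sec:proc}

\subsection{Kernel-type estimators}

Let $\mathbf K$ be a symmetric Schwartz function on $\bR$ with
$\int\mathbf K=1$, and let $\bk=\|\mathbf K\|_1^d\ge1$. For $h\in(0,1]^d$ put
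\[
V_{h_I}=\prod_{j\in I}h_j,\qquad W_{h_I}=\prod_{j\in I}h_j^{-\lambda_j},\qquad
K_I(x)=\prod_{j\in I}\mathbf K(x_j),\qquad
K_{h_I}(x)=V_{h_I}^{-1}K_I(x/h_I),
\]
with coordinatewise division. For $I\in\cI^\diamond$, let $L_{h_I}$ be the
inverse Fourier transform of $\widehat{K_{h_I}}/\widehat{q_I}$, and set
\[
\wf_{h_I}(x)=\frac1n\sum_{k=1}^nL_{h_I}(x-Y_{k,I}),\qquad
\xi_{h_I}=\wf_{h_I}-\bE\wf_{h_I}.
\]
Fourier inversion gives $\bE\wf_{h_I}=K_{h_I}\star f_I$.

\paragraph{Family of estimators.}
Let $b_p=\frac12\wedge(1-\frac1p)$ and fix $c_p\in(0,1]$. Let $\bH_I$ be the
set of all $h_I\in\{2^{-1},2^{-2},\dots\}^{I}$ such that
\begin{equation}\label{eq:grid}
(nV_{h_I})^{b_p}\ \ge\ W_{h_I}\times
\begin{cases}c_p,&p<\infty,\\ \sqrt{\ln n},&p=\infty.\end{cases}
\end{equation}
Choose any subsets $\cH_I\subseteq\bH_I$ for which
\[
\cH=\{(h,\cP)\in(0,1]^d\times\mP:\ h_I\in\cH_I\text{ for all }I\in\cP\}
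\]
is nonempty. The candidate estimators are
$\wf_{(h,\cP)}(x)=\prod_{I\in\cP}\wf_{h_I}(x_I)$ for $(h,\cP)\in\cH$.

\paragraph{Auxiliary estimators.}
For $(h,\cP),(\eta,\cP')\in\cH$ put
\[
\wf_{(h,\cP),(\eta,\cP')}(x)
=\prod_{J\in\cP\diamond\cP'}\big(K_{\eta_J}\star\wf_{h_J}\big)(x_J).
\]
This is symmetric in the two pairs, because $K_{\eta_J}\star L_{h_J}$ and
$K_{h_J}\star L_{\eta_J}$ have the same Fourier transform.

\subsection{Selection rule}

Define the constant
$C_I=\mathbf A(2\pi)^{-|I|/2}
\big(\|\widehat{K_I}w_I\|_1\vee\|\widehat{K_I}w_I\|_2\big)$, and let
\[
u(h_I)=\begin{cases}
n^{1/p-1}\|L_{h_I}\|_p,\\[1mm]
W_{h_I}(nV_{h_I})^{-1/2},\\[1mm]
W_{h_I}(nV_{h_I})^{-1/2}\sqrt{\ln n},
\end{cases}
\qquad
\gamma_I^*=\begin{cases}
7,&1<p<2,\\[1mm]
7pC_IQ_I^{1/2-1/p},&2\le p<\infty,\\[1mm]
7|I|C_IQ_I^{1/2},&p=\infty.
\end{cases}
\]
Choose a constant $\gamma>\max_{I\in\cI^\diamond}\gamma_I^*$ and finite
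nonrandom penalties $\cU(h_I)\ge u(h_I)$. Put
$\cU(h,\cP)=\max_{I\in\cP}\cU(h_I)$ and
\begin{gather*}
G=1\vee\Big(\bk\max_{(h,\cP)\in\cH}\ \max_{\cP'\in\mP}\
\max_{J\in\cP\diamond\cP'}\|\wf_{h_J}\|_p\Big),\qquad
\Lambda=\md\,\gamma\,G^{\md(\md-1)},\\
\Delta(h,\cP)=\max_{(\eta,\cP')\in\cH}
\Big[\big\|\wf_{(h,\cP),(\eta,\cP')}-\wf_{(\eta,\cP')}\big\|_p
-\Lambda\,\cU(\eta,\cP')\Big]_+ .
\end{gather*}
Let $(\widetilde h,\widetilde\cP)$ minimize $\Delta+\Lambda\,\cU$ over the
finite set $\cH$, with ties broken in a fixed order. The final estimator is
$\wf=\wf_{(\widetilde h,\widetilde\cP)}$.

\paragraph{The estimator of \cite{R} is a special case.}
It uses a particular $c_p\in(0,1]$. Its set $\cH_I$ is the part of $\bH_I$
where
\begin{equation}\label{eq:cutoffs}
n^{-(1\vee p/|I|)}\le h_j\le(\ln n)^{-p/|I|}\quad(p<\infty),\qquad
n^{-1}\le h_j\le1\quad(p=\infty).
\end{equation}
Its penalty is $\cU=u$, except that
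\begin{equation}\label{eq:extra}
\cU(h_I)=u(h_I)+\sqrt{n^{-1}\ln n}\;\|L_{h_I}\|_{2p/(p+2)}
\qquad\text{for }2<p<\infty.
\end{equation}
Its constant $\gamma_p$ is an admissible value of $\gamma$, as we check in
Section~\ref{sec:quant}.

\medskip
From now on $n\ge3$. The letters $C$ and $c$ denote positive constants that
may depend on the fixed data
$p,d,\mP,\mathbf K,q,\mathbf A,\lambda,c_p,\gamma$, but never on $n$, $h$ or
$f$.

\begin{proposition}\label{pr:kernel}
Let $I\in\cI^\diamond$ and $h\in(0,1]^d$, and write $L,V,W$ for
$L_{h_I},V_{h_I},W_{h_I}$.

(i) Under (N2)(i),
\begin{gather*}
\|\widehat L\|_\rho\le CWV^{-1/\rho}\quad(1\le\rho\le\infty),\qquad
\|L\|_\rho\le C_IWV^{1/\rho-1}\quad(2\le\rho\le\infty),\\
\|\partial_jL\|_\infty\le CW/(Vh_j)\quad(j\in I).
\end{gather*}

(ii) Under the derivative bounds in (N2)(ii), $\|L\|_\rho\le CWV^{1/\rho-1}$
for $1<\rho<2$, with $C$ depending also on $\rho$.
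\end{proposition}

\begin{proposition}\label{pr:stoch}
Assume (N1)--(N2) and put
\[
\zeta=\max_{I\in\cI^\diamond}\ \max_{h_I\in\bH_I}
\big[\|\xi_{h_I}\|_p-\gamma u(h_I)\big]_+ .
\]
For each real $m\ge\br$ there is a constant $\mathbf c_m$ such that
$\bE\zeta^m\le\mathbf c_m\,n^{-\br/2}$ for all densities $f$ and all $n\ge3$.
\end{proposition}

It is useful that $\zeta$ involves the full sets $\bH_I$. The definition of
$G$ restricts bandwidths to sub-blocks. This operation preserves
\eqref{eq:grid}, but it need not preserve the upper cutoff in
\eqref{eq:cutoffs}.

\section{Main results}\label{sec:main}

\subsection{Oracle inequalities}

For $(h,\cP)\in\cH$ put
\[
\ell(h,\cP)=\max_{\cP'\in\mP}\ \max_{J\in\cP\diamond\cP'}\|\wf_{h_J}-f_J\|_p,
\qquad
\cR_p[(h,\cP),f]=\big(\bE\,\ell(h,\cP)^{\br}\big)^{1/\br}.
\]

\begin{theorem}\label{th:oracle}
Assume (N1)--(N2), and let $p\in(1,\infty]$ and $n\ge3$. For every density $f$
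with $\mathbf f_p<\infty$,
\[
\cR_p[\wf,f]\le\mathbf C_1(\mathbf f_p)
\inf_{(h,\cP)\in\cH:\ \cP\in\mP(f)}
\big\{\cR_p[(h,\cP),f]+\gamma\,\cU(h,\cP)\big\}
+\mathbf C_2(\mathbf f_p)\,n^{-1/2}.
\]
The functions $\mathbf C_1$ and $\mathbf C_2$, given in \eqref{eq:constants},
are polynomials whose coefficients depend only on the fixed data.
\end{theorem}

\begin{theorem}\label{th:oracle2}
Assume (N1)--(N2), and let $p\in(1,\infty]$ and $n\ge3$. Suppose that $\mP$
consists of the partition with the single block $I=\{1,\dots,d\}$. For every
density $f$,
\[
\cR_p[\wf,f]\le\inf_{h\in\cH_I}
\big\{(1+2\bk)\,\cR_p[\wf_h,f]+2\gamma\,\cU(h)\big\}
+2\mathbf c_{\br}^{1/\br}\,n^{-1/2}.
\]
\end{theorem}

With the choices made in \cite{R}, these are Theorems 3 and 4 of that paper.

\subsection{Adaptive estimation over Nikolskii classes}

Let $l\ge2$ be an integer, and suppose that $\int z^k\mathbf K(z)\,\rd z=0$
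for $1\le k\le l-1$. If $p<\infty$, take $r=(p,\dots,p)$ and put $n_p=n$ and
$\beta_j^I=\beta_j$. If $p=\infty$, take any $r$ with
$\sum_{j=1}^d(\beta_jr_j)^{-1}<1$ and put
\[
n_p=\frac n{\ln n},\qquad
\varkappa_I=\frac{1-\sum_{j\in I}(\beta_jr_j)^{-1}}{\sum_{j\in I}\beta_j^{-1}},
\qquad
\beta_j^I=\frac{\beta_j}{1+(r_j\varkappa_I)^{-1}}.
\]
In both cases set
\[
\tau_I=\Big[\sum_{j\in I}\frac{1+\lambda_j/b_p}{\beta_j^I}\Big]^{-1},\qquad
\delta_I=n_p^{-b_p\tau_I/(b_p+\tau_I)}.
\]

\begin{theorem}\label{th:rates}
Assume (N1)--(N2). Let $\cH_I$ be $\bH_I$, or its part satisfying
\eqref{eq:cutoffs}. Let $\cU=u$, or use \eqref{eq:extra} and assume, as in
\cite{R}, the derivative bounds in (N2)(ii). Then, for all $\beta\in(0,l]^d$,
$\cL\in(0,\infty)^d$, $\cP\in\mP$ and $r$ as above,
\[
\sup_{f\in N_{r,d}(\beta,\cL,\cP)}\cR_p[\wf,f]
=O\Big(\max_{I\in\cP}\delta_I\Big),\qquad n\to\infty.
\]
\end{theorem}

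For $2\le p\le\infty$ these are the rates of \cite[Theorems 5--8]{R}; when
$p=\infty$, our $\tau_I$ is called $\Upsilon_I$ there. Without independence
structure they match the lower bounds of \cite{LW1}, under the additional
noise assumptions of that paper.

For $1<p<2$ the arXiv version of \cite{R} prints the exponent
$\tau_I/(2\tau_I+1)$ in place of $b_p\tau_I/(b_p+\tau_I)$. We do not claim the
printed exponent. It comes from writing a square root where Propositions 1 and
2 of \cite{R} give the power $b_p$. It also cannot hold in general: it exceeds
$1-1/p$ for large $\beta$, which is impossible even with direct observations
\cite{GL3}. The oracle inequalities are not affected by this slip.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Quantities and a technical lemma}\label{sec:quant}

Condition \eqref{eq:grid} has three consequences.
\begin{enumerate}
\item[(a)] If $h_I\in\bH_I$ and $\emptyset\ne J\subseteq I$, then
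$h_J\in\bH_J$. Indeed, $V_{h_J}\ge V_{h_I}$ and $W_{h_J}\le W_{h_I}$.
\item[(b)] Since $W_{h_I}\ge1$, we have $h_j\ge V_{h_I}\ge c/n$ on $\bH_I$.
Hence $|\bH_I|\le C(\ln n)^{|I|}$.
\item[(c)] By Proposition~\ref{pr:kernel}, there is a constant $\bar u$ with
$u(h_I)\le\bar u$ for all $n$, $I\in\cI^\diamond$ and $h_I\in\bH_I$.
\end{enumerate}

In \cite[Section 5.1]{R}, $\gamma_p$ is the maximum over $I\in\cI^\diamond$ of
explicit numbers $\gamma_{p,I}(m)$, taken at some $m\ge\br$. The formulas
given there, which involve the same $C_I$, show that
\[
\begin{array}{ll}
\gamma_{p,I}(m)\ge4+\sqrt{37/e}\quad(p<2),\qquad&
\gamma_{p,I}(m)>7C_Im\quad(p=2),\\[1.5mm]
\gamma_{p,I}(m)\ge15C_IQ_I^{3/4}m\quad(2<p<\infty),\qquad&
\gamma_{p,I}(m)\ge6C_IQ_I^{1/2}(93|I|\ln|I|+69)\quad(p=\infty).
\end{array}
\]
In each case $\gamma_{p,I}(m)>\gamma_I^*$, so $\gamma=\gamma_p$ is admissible.

The following lemma gives Proposition~\ref{pr:stoch} for finite $p$.

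\begin{lemma}\label{lem}
Let $1<p<\infty$. Let $v_1,\dots,v_n$ be independent copies of a centered
random element $v$ of $\bL_p(\bR^s)$ with $\|v\|_p\le B$, where $B>0$. Put
$\sigma^2=n\sup_{\|g\|_{p'}\le1}\bE\big(\int gv\big)^2$. Suppose that
\[
a\ge n^{1/p}B\quad\text{if }p<2;\qquad\quad
a\ge p\,n^{1/p}B\ \text{ and }\ a^2\ge p\,n\,\|\bE v^2\|_{p/2}
\quad\text{if }p\ge2.
\]
Then, for $0<\theta\le1/(8B)$,
\[
\bE\exp\big\{\theta\|v_1+\dots+v_n\|_p\big\}
\le\exp\big\{\tfrac72\theta a+\theta^2\sigma^2\big\}.
\]
\end{lemma}

\subsection{Oracle inequalities: proof of Theorems \ref{th:oracle} and
\ref{th:oracle2}}\label{sec:oracleproof}

Fix $(h,\cP)\in\cH$ with $\cP\in\mP(f)$, and write $\ell=\ell(h,\cP)$ and
$M=G\vee\bk\mathbf f_p$. Suppose that $a_1,\dots,a_m$ are functions of
disjoint groups of variables, that $a_i'$ has the same variables as $a_i$, and
that all have $\bL_p$-norm at most $R$. Replacing one factor at a time gives
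\begin{equation}\label{eq:prod}
\Big\|\prod_ia_i-\prod_ia_i'\Big\|_p\le mR^{m-1}\max_i\|a_i-a_i'\|_p .
\end{equation}

\paragraph{1) Bound on $\Delta(h,\cP)$.}
Let $(\eta,\cP')\in\cH$ and $I'\in\cP'$. At most $\md$ blocks
$J\in\cP\diamond\cP'$ lie in $I'$. Taking products over these blocks, put
$A_{I'}=\prod_JK_{\eta_J}\star\wf_{h_J}$. Since $\cP\in\mP(f)$, we have
$\bE\wf_{\eta_{I'}}=\prod_JK_{\eta_J}\star f_J$. Young's inequality and
\eqref{eq:prod} give
\[
\|A_{I'}-\wf_{\eta_{I'}}\|_p
\le\md\bk M^{\md-1}\ell+\|\xi_{\eta_{I'}}\|_p
\le\md\bk M^{\md-1}\ell+\zeta+\gamma\,\cU(\eta,\cP').
\]
Both $A_{I'}$ and $\wf_{\eta_{I'}}$ have norm at most $G^{\md}$. Apply
\eqref{eq:prod} again, now over $I'\in\cP'$. The last term above contributes
at most $\Lambda\,\cU(\eta,\cP')$, so
\[
\Delta(h,\cP)\le\md G^{\md(\md-1)}\big(\md\bk M^{\md-1}\ell+\zeta\big).
\]

\paragraph{2) A pathwise inequality.}
By the symmetry of the auxiliary estimators and the choice of
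$(\widetilde h,\widetilde\cP)$,
\begin{align*}
\|\wf-\wf_{(h,\cP)}\|_p
&\le\big\|\wf-\wf_{(h,\cP),(\widetilde h,\widetilde\cP)}\big\|_p
+\big\|\wf_{(\widetilde h,\widetilde\cP),(h,\cP)}-\wf_{(h,\cP)}\big\|_p\\
&\le\Delta(h,\cP)+\Lambda\,\cU(\widetilde h,\widetilde\cP)
+\Delta(\widetilde h,\widetilde\cP)+\Lambda\,\cU(h,\cP)
\le2\big[\Delta(h,\cP)+\Lambda\,\cU(h,\cP)\big].
\end{align*}
Also $\|\wf_{(h,\cP)}-f\|_p\le\md M^{\md-1}\ell$ by \eqref{eq:prod}. Therefore
\begin{equation}\label{eq:path}
\|\wf-f\|_p\le(1+2\bk)\md^2M^{\md^2-1}\ell
+2\md M^{\md(\md-1)}\big(\gamma\,\cU(h,\cP)+\zeta\big).
\end{equation}
For $\md=1$ the powers of $M$ disappear, and Proposition~\ref{pr:stoch} gives
Theorem~\ref{th:oracle2}. (If $f\notin\bL_p$, the right-hand side of that
theorem is infinite.)

\paragraph{3) The general case.}
By (a) and (c), each estimator in the definition of $G$ has norm at most
$\bk\mathbf f_p+\gamma\bar u+\zeta$. Hence $M\le M_0(1\vee\zeta)$, where
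$M_0=\bk(\bk\mathbf f_p+\gamma\bar u+1)$. Put
\begin{equation}\label{eq:constants}
\mathbf C_1=(1+2\bk)\md^2M_0^{\md^2-1},\qquad
\mathbf C_2=\mathbf C_1\mathbf c_{\br}^{1/\br}
+2M_0^{\md}\mathbf c_{\br\md}^{1/\br}.
\end{equation}
If $\zeta\le1$, use \eqref{eq:path}. If $\zeta>1$, use
$\|\wf\|_p+\|f\|_p\le2M^{\md}$. In both cases
\[
\|\wf-f\|_p\le\mathbf C_1\big(\ell+\gamma\,\cU(h,\cP)+\zeta\big)
+2M_0^{\md}\zeta^{\md}.
\]
Minkowski's inequality and Proposition~\ref{pr:stoch}, with $m=\br$ and
$m=\br\md$, prove Theorem~\ref{th:oracle}. \qed

\subsection{Adaptive upper bounds: proof of Theorem \ref{th:rates}}

Here constants may also depend on $\beta,\cL,r$. Fix a nonempty $I$. For
$0<\delta\le1$ and $j\in I$, let $h_j(\delta)$ be the largest integer power of
$2$ not exceeding $\delta^{1/\beta_j^I}$.

\paragraph{1) Bias.}
We claim that, for all $J\in\cI^\diamond$ with $J\subseteq I$,
\begin{equation}\label{eq:bias}
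\|K_{h_J(\delta)}\star f_J-f_J\|_p\le C\delta .
\end{equation}
By Taylor's formula and the vanishing moments of $\mathbf K$, smoothing $f_J$
in the $j$th variable alone changes it by at most $Ch_j^{\beta_j}$ in
$\bL_{r_j}$. Smoothing the variables successively, we obtain
\[
f_J-K_{h_J}\star f_J=\sum_{j\in J}R_j,\qquad
\|R_j\|_{r_j}\le Ch_j^{\beta_j}.
\]
This proves \eqref{eq:bias} for $p<\infty$.

For $p=\infty$ we use the telescoping argument behind Nikolskii's embedding
theorem \cite{N}. Let $h=h(\delta)$ and $h'=h(\delta/2)$, whose coordinates
are comparable. Then
\[
K_{h_J}\star f_J-K_{h'_J}\star f_J
=K_{h_J}\star(f_J-K_{h'_J}\star f_J)-K_{h'_J}\star(f_J-K_{h_J}\star f_J).
\]
By H\"older's inequality, the sup-norm of this function is at most
$C\sum_{j\in J}V_{h_J}^{-1/r_j}h_j^{\beta_j}$. Now
$\sum_{j\in I}1/\beta_j^I=1/\varkappa_I$, so
$V_{h_J}\ge V_{h_I}\ge c\,\delta^{1/\varkappa_I}$, while
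$h_j^{\beta_j}\le\delta^{1+1/(r_j\varkappa_I)}$. The sup-norm is thus at most
$C\delta$. Sum this bound over $\delta,\delta/2,\delta/4,\dots$; since the
smoothed functions tend to $f_J$ in $\bL_1$, we get \eqref{eq:bias}. Taking
$I=J$ and $\delta=1$ also gives $\mathbf f_\infty\le C$. For finite $p$, the
bound $\mathbf f_p\le C$ is part of the definition of the class.

\paragraph{2) Choice of the bandwidth.}
On each block $I\in\cP$ take $h_I=h_I(\delta_I)$. Then
$W_{h_I}(n_pV_{h_I})^{-b_p}\asymp\delta_I\to0$. So, for large $n$,
\eqref{eq:grid} holds and $h_j\ge V_{h_I}\ge1/n$. Each $h_j$ decays like a
power of $n_p$, so \eqref{eq:cutoffs} holds too.

By Proposition~\ref{pr:kernel}, $u(h_J)\le C\delta_I$ for all
$J\in\cI^\diamond$ contained in $I$. The extra term in \eqref{eq:extra} is at
most $C\sqrt{\ln n}\,V_{h_I}^{1/p}u(h_I)\le C\delta_I$. By \eqref{eq:bias} and
(a), $\ell(h,\cP)\le C\max_{I\in\cP}\delta_I+\zeta$. Since
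$n^{-1/2}\le\delta_I$, Theorem~\ref{th:oracle} and
Proposition~\ref{pr:stoch} complete the proof. \qed

\section{Appendix}

In Sections \ref{app:kernel}--\ref{app:sup} we fix $I\in\cI^\diamond$, put
$s=|I|$, and write $h,L,V,W,u,\xi,Q$ without the indices $I$ and $h_I$.

\subsection{Proof of Proposition \ref{pr:kernel}}\label{app:kernel}

Put $\psi(t)=W^{-1}\widehat L(t/h)
=W^{-1}\widehat{K_I}(t)/\widehat{q_I}(t/h)$. Since $w_I(t/h)\le Ww_I(t)$, we
have $|\psi|\le\mathbf A|\widehat{K_I}|w_I$.

\paragraph{1) Assertion (i).}
A change of variables gives the bound on $\|\widehat L\|_\rho$, and also
$\|t_j\widehat L\|_1\le CW/(Vh_j)$. Plancherel's identity and Fourier
inversion then give $\|L\|_2\le C_IWV^{-1/2}$, $\|L\|_\infty\le C_IWV^{-1}$
and the bound on $\partial_jL$. For $2<\rho<\infty$ use
$\|L\|_\rho\le\|L\|_2^{2/\rho}\|L\|_\infty^{1-2/\rho}$.

\paragraph{2) Assertion (ii).}
Let $\Psi$ be the inverse Fourier transform of $\psi$. Then
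$L(x)=WV^{-1}\Psi(x/h)$, so it suffices to bound $\|\Psi\|_\rho$ uniformly in
$h$. The operators $t^JD_J$ commute with dilations. Hence Leibniz's rule and
(N2)(ii) give, for every $J\subseteq I$,
\begin{equation}\label{eq:psi}
|t^JD_J\psi(t)|\le\mathbf Aw_I(t)\sum_{J'\subseteq J}
|t^{J'}D_{J'}\widehat{K_I}(t)|\le C\prod_{j\in I}(1+|t_j|)^{-2}.
\end{equation}
Fix $0<\alpha<1-1/\rho$. Given $x$, let $J=\{j:|x_j|>1\}$. In the integral
defining $\Psi(x)$, integrate by parts once in each $t_j$, $j\in J$. As a
primitive of $e^{-it_jx_j}$ take $(e^{-it_jx_j}-1)/(-ix_j)$, whose modulus is
at most $2|t_j|^\alpha|x_j|^{\alpha-1}$. By \eqref{eq:psi}, the boundary terms
vanish and all the integrands are integrable. We obtain
\[
|\Psi(x)|\le C\prod_{j\in J}|x_j|^{\alpha-1}
\int\prod_{j\in J}|t_j|^{\alpha-1}\prod_{j\in I}(1+|t_j|)^{-2}\,\rd t
\le C\prod_{j\in I}(1\vee|x_j|)^{\alpha-1}.
\]
The last function is in $\bL_\rho$ because $\rho(1-\alpha)>1$. \qed

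\subsection{Proof of Proposition \ref{pr:stoch}: case $p<\infty$}

We start with two observations that hold for all $p$. Constants may now depend
on $m$. First, $\bE\zeta^m$ is at most the sum, over $I\in\cI^\diamond$ and
$h\in\bH_I$, of
\begin{equation}\label{eq:E}
E(h):=\bE\big[\|\xi\|_p-\gamma u\big]_+^m
\le(m/\theta)^m\,\bE\,e^{\theta(\|\xi\|_p-\gamma u)},
\end{equation}
where $\theta>0$ is arbitrary and may depend on $h$. Second,
$\xi=v_1+\dots+v_n$, where the functions
$v_k=n^{-1}\big(L(\cdot-Y_{k,I})-\bE L(\cdot-Y_{k,I})\big)$ are independent
copies of a centered function $v$. If $\varphi=f_I\star q_I$ is the density of
$Y_{1,I}$, then
\begin{equation}\label{eq:v}
\|v\|_p\le2\|L\|_p/n,\qquad \bE v^2\le n^{-2}L^2\star\varphi,\qquad
\|\varphi\|_1=1,\qquad \|\varphi\|_\infty\le Q\ \text{ if }p\ge2.
\end{equation}

\paragraph{1) Case $1<p<2$.}
Apply Lemma~\ref{lem} with $B=2\|L\|_p/n$, $a=n^{1/p}B=2u$ and
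$\theta=1/(8\sqrt nB)$. Here $\sigma^2\le nB^2$, $\theta u=n^{1/p-1/2}/16$ and
$1/\theta\le16\bar u$. Since $\gamma>7$, \eqref{eq:E} gives
$E(h)\le C\exp(-cn^{1/p-1/2})$. By (b), the sum over $h$ is at most
$Cn^{-p/2}$.

\paragraph{2) Case $2\le p<\infty$.}
We show that
\begin{equation}\label{eq:goal}
E(h)\le Cn^{-m/2}V .
\end{equation}
This suffices, because the sum of $V$ over all
$h\in\{2^{-1},2^{-2},\dots\}^I$ equals $1$.

If $nV<1$, then \eqref{eq:grid} gives $V^{\min_j\lambda_j}\ge1/W\ge c_p$. So
$W$, $1/V$ and $n$ are bounded by constants, and \eqref{eq:goal} follows from
$\|\xi\|_p\le2\|L\|_p\le C$.

Now let $nV\ge1$. By \eqref{eq:v}, Young's inequality and
Proposition~\ref{pr:kernel},
\[
\|v\|_p\le B:=2C_I(nV)^{-1/2}V^{1/p}u,\qquad
n\|\bE v^2\|_{p/2}\le n^{-1}\|L\|_2^2\|\varphi\|_{p/2}\le C_I^2Q^{1-2/p}u^2 .
\]
In particular $n^{1/p}B\le2C_Iu$. Thus $a=2pC_IQ^{1/2-1/p}u$ satisfies the
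conditions of Lemma~\ref{lem}, and $\frac72a=\gamma_I^*u$.

To bound $\sigma$, let $\|g\|_{p'}\le1$ and $1/\rho=1/2-1/p$. The Plancherel,
H\"older and Hausdorff--Young inequalities give
\[
n\,\bE\Big(\int gv\Big)^2
\le\frac Qn\int\Big(\int g(x)L(x-y)\,\rd x\Big)^2\rd y
\le\frac Cn\|\widehat g\|_p^2\,\|\widehat L\|_\rho^2\le C\big(V^{1/p}u\big)^2 .
\]
Hence $B+\sigma\le CV^{1/p}u$. Apply the lemma with $\theta=cV^{-1/p}/u$ and
$c$ small enough. Since $\gamma>\gamma_I^*$, \eqref{eq:E} gives
\[
E(h)\le Cu^m\exp(-cV^{-1/p}).
\]
As $u\le n^{-1/2}V^{-1/2-\max_j\lambda_j}$, this implies \eqref{eq:goal}. \qed

\subsection{Proof of Proposition \ref{pr:stoch}: case $p=\infty$}
\label{app:sup}

Take $\theta=\ln n/(2C_IQ^{1/2}u)$. By \eqref{eq:grid}, $u\le1$ and
$nV\ge\ln n$. Proposition~\ref{pr:kernel} and \eqref{eq:v} give
\begin{equation}\label{eq:small}
\theta\|v\|_\infty\le\frac{2\theta C_IW}{nV}\le\sqrt{\frac{\ln n}{nV}}\le1 .
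\end{equation}
They also show that $\nu(x):=n\theta^2\,\bE v^2(x)$ satisfies
\[
\|\nu\|_1\vee\|\nu\|_\infty\le\theta^2Q\|L\|_2^2/n\le\nu_0:=\tfrac14\ln n .
\]
Since $e^y\le1+y+y^2$ for $|y|\le1$, independence gives
$\bE e^{\pm\theta\xi(x)}\le e^{\nu(x)}$. By convexity,
$e^{\nu(x)}-1\le(e^{\nu_0}-1)\nu(x)/\nu_0$. Therefore
\begin{equation}\label{eq:cosh}
\bE\int_{\bR^s}\big(\cosh(\theta\xi(x))-1\big)\,\rd x\le e^{\nu_0}=n^{1/4}.
\end{equation}

By Proposition~\ref{pr:kernel}, \eqref{eq:small} and $h_j\ge1/n$, we have
$\theta\|\partial_j\xi\|_\infty\le C\theta W/(Vh_j)\le Cn^2$. So there is a
cube of side $cn^{-2}$ on which $\theta|\xi|\ge\theta\|\xi\|_\infty-1$.
Averaging $e^{\theta|\xi|}\le2+2(\cosh(\theta\xi)-1)$ over this cube gives
\[
e^{\theta\|\xi\|_\infty-1}
\le2+Cn^{2s}\int_{\bR^s}\big(\cosh(\theta\xi(x))-1\big)\,\rd x .
\]
By \eqref{eq:cosh}, $\bE e^{\theta\|\xi\|_\infty}\le Cn^{2s+1/4}$. Finally,
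$\theta\gamma u\ge\frac72s\ln n$ and $1/\theta\le C$, so \eqref{eq:E} gives
$E(h)\le C/n$. By (b), the sum over $h$ is at most $Cn^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{lem}}

Put $N(S)=(a^p+\|S\|_p^p)^{1/p}$. Fix a nonrandom $S\in\bL_p$, and write
$N=N(S)$ and $D=N(S+v)-N$. It suffices to show that
\begin{equation}\label{eq:step}
\bE e^{\theta D}\le1+\big(\tfrac52\theta a+\theta^2\sigma^2\big)/n .
\end{equation}
Indeed, we may then apply \eqref{eq:step} conditionally to the successive
partial sums, and use $N(0)=a$ and $\|\cdot\|_p\le N(\cdot)$.

\paragraph{1) Mean of the increment.}
For real $x,y$,
\[
|x+y|^p-|x|^p-p|x|^{p-1}\sgn(x)\,y\le
\begin{cases}
2|y|^p,&p<2,\\[1mm]
\tfrac12p^2\big(e|x|^{p-2}y^2+p^{p-2}|y|^p\big),&p\ge2.
\end{cases}
\]
The first bound, of von Bahr--Esseen type \cite{BE}, holds because the
derivative of $|x|^p$ is $(p-1)$-H\"older with constant $2p$. The second
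follows from Taylor's formula and
$(|x|+|y|)^{p-2}\le e|x|^{p-2}+(p|y|)^{p-2}$. To check this last inequality,
distinguish whether or not $(p-1)|y|\le|x|$.

Convexity of $z\mapsto z^p$ gives $pN^{p-1}D\le\|S+v\|_p^p-\|S\|_p^p$.
Integrate the scalar inequality with $x=S$ and $y=v$, and take expectations.
The linear term vanishes. For $p<2$ we get
$pN^{p-1}\bE D\le2B^p\le2a^p/n$. For $p\ge2$, H\"older's inequality gives
\[
pN^{p-1}\bE D\le\tfrac12p^2\big(eN^{p-2}\|\bE v^2\|_{p/2}+p^{p-2}B^p\big)
\le\frac{e\,p\,N^{p-2}a^2+a^p}{2n}.
\]
Since $N\ge a$, in both cases $\bE D\le2a/n$.

\paragraph{2) Second moment of the increment.}
Let $g=N^{1-p}|S|^{p-1}\sgn(S)$ and $T=\int gv$. Then $\|g\|_{p'}\le1$, so
$|T|\le B$, $\bE T=0$ and $\bE T^2\le\sigma^2/n$. The map $N(\cdot)$ is
$1$-Lipschitz, so $|D|\le B$. It is also convex, with gradient $g$ at $S$, so
$D\ge T$. Thus $D^2-T^2=(D-T)(D+T)\le2B(D-T)$, and
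\[
\bE D^2\le\sigma^2/n+2B\,\bE D .
\]
As $\theta|D|\le\theta B\le1/8$, we conclude that
\[
\bE e^{\theta D}\le1+\theta\,\bE D+\theta^2\,\bE D^2
\le1+\theta(1+2\theta B)\frac{2a}n+\frac{\theta^2\sigma^2}n ,
\]
which gives \eqref{eq:step}. \qed

\begin{thebibliography}{99}

\bibitem{BE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute
moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.}
\textbf{36} (1965), 299--303.

\bibitem{B} O. Bousquet, A Bennett concentration inequality and its
application to suprema of empirical processes, \emph{C. R. Math. Acad. Sci.
Paris} \textbf{334} (2002), 495--500.

\bibitem{CL} F. Comte and C. Lacour, Anisotropic adaptive kernel
deconvolution, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49}
(2013), 569--609.

\bibitem{CM} A. Cutkosky and H. Mehta, High-probability bounds for non-convex
stochastic optimization with heavy tails, arXiv:2106.14343.

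\bibitem{fan} J. Fan, On the optimal rates of convergence for nonparametric
deconvolution problems, \emph{Ann. Statist.} \textbf{19} (1991), 1257--1272.

\bibitem{GL1} A. Goldenshluger and O. Lepski, Bandwidth selection in kernel
density estimation: oracle inequalities and adaptive minimax optimality,
\emph{Ann. Statist.} \textbf{39} (2011), 1608--1632.

\bibitem{GL2} A. Goldenshluger and O. Lepski, Uniform bounds for norms of sums
of independent random functions, \emph{Ann. Probab.} \textbf{39} (2011),
2318--2384.

\bibitem{GL3} A. Goldenshluger and O. Lepski, On adaptive minimax density
estimation on $\bR^d$, \emph{Probab. Theory Related Fields} \textbf{159}
(2014), 479--543.

\bibitem{L1} O. Lepski, Multivariate density estimation under sup-norm loss:
oracle approach, adaptation and independence structure, \emph{Ann. Statist.}
\textbf{41} (2013), 1005--1034.

\bibitem{L2} O. Lepski, Upper functions for positive random functionals. I.
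General setting and Gaussian random functions, \emph{Math. Methods Statist.}
\textbf{22} (2013), 1--27.

\bibitem{LW1} O. Lepski and T. Willer, Lower bounds in the convolution
structure density model, \emph{Bernoulli} \textbf{23} (2017), 884--926.

\bibitem{LW2} O. Lepski and T. Willer, Oracle inequalities and adaptive
estimation in the convolution structure density model, \emph{Ann. Statist.}
\textbf{47} (2019), 233--287.

\bibitem{LN} K. Lounici and R. Nickl, Global uniform risk bounds for wavelet
deconvolution estimators, \emph{Ann. Statist.} \textbf{39} (2011), 201--231.

\bibitem{N} S. M. Nikolskii, \emph{Approximation of Functions of Several
Variables and Imbedding Theorems}, Springer, 1975.

\bibitem{P} I. Pinelis, Optimum bounds for the distributions of martingales in
Banach spaces, \emph{Ann. Probab.} \textbf{22} (1994), 1679--1706.

\bibitem{RS} A. Rakhlin and K. Sridharan, On equivalence of martingale tail
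bounds and deterministic regret inequalities, arXiv:1510.03925.

\bibitem{R} G. Rebelles, Structural adaptive deconvolution under
$L_p$-losses, arXiv:1504.06246 (April 2015).

\bibitem{SZ} R. Salem and A. Zygmund, Some properties of trigonometric series
whose terms have random signs, \emph{Acta Math.} \textbf{91} (1954), 245--301.

\end{thebibliography}

\end{document}
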